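\documentclass[11pt,oneside]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{ThmA}{Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\ds}{/\!\!/}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\tW}{\widetilde{W}}

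\title[Maximal stabilisers via rank one subgroups]{Maximal stabilisers in twisted character varieties via rank one subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $z$ be a central element of a simply connected semi-simple complex group $G$. Shu has constructed, type by type, a maximal stabiliser of $z$-twisted surface group representations, and has identified its Luna stratum with a disjoint union of generic type $A$ character varieties. We give a short proof that treats all types at once. The stabiliser is assembled from rank one subgroups attached to nodes of the Dynkin diagram, and the stratum is read off from its normaliser. We also correct the original statements in two places: the stratum is connected for $\Sp_{4m+2}$, and for $\Sp_4$ the identity component of the stabiliser is a torus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
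\tableofcontents

\section{Introduction}

Character varieties of compact Riemann surfaces are affine GIT quotients, and their singularities are largely governed by the stabilisers of closed orbits. These groups enter, for instance, when one asks whether a character variety is $\mathbb{Q}$-factorial, and hence when one asks whether it has a symplectic resolution; see \cite{BS} and \cite{Shu1}. On the component of the trivial local system, the whole structure group is a stabiliser. The other components have no such obvious point. A substitute was recently found by Shu \cite{Shu2}, whose two main theorems we reprove here.

Throughout, $G$ is a simply connected semi-simple group over $\CC$, $z$ is an element of its centre $Z_G$, and $\Pi$ is the fundamental group of a compact Riemann surface of genus $g\ge2$. For a closed subgroup $F\subset G$ containing $z$, put
$$
\Rep_z(\Pi,F):=\Big\{(A_i,B_i)_{i}\in F^{2g}\ \Big|\ \prod_{i=1}^g[A_i,B_i]=z\Big\}.
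$$
When $F$ is reductive, write $\Ch_z(\Pi,F):=\Rep_z(\Pi,F)\ds F$ for the quotient by conjugation.

\begin{ThmA}\label{Thm-A}
There is a linearly reductive subgroup $K\subset G$ with the following properties.
\begin{itemize}
\item[(i)] Some $\rho\in\Rep_z(\Pi,G)$ with a closed orbit has $\Stab_G(\rho)=K$.
\item[(ii)] If $\rho\in\Rep_z(\Pi,G)$ is fixed by $K$, then its orbit is closed and $\Stab_G(\rho)=K$.
\item[(iii)] No stabiliser of a point of $\Rep_z(\Pi,G)$ has larger rank than $K$.
\item[(iv)] The identity component $K^\circ$ is semi-simple, unless $(\Sp_4,-1)$ is a direct factor of $(G,z)$.
\end{itemize}
In the excepted case, another subgroup satisfies {\rm(i)--(iii)} and has semi-simple identity component.
\end{ThmA}

The Luna stratum $\Ch_z(\Pi,G)_{(K)}$ consists of the closed orbits whose stabilisers are conjugate to $K$. A central element of a product $\prod_i\SL_{n_i}$ is called \emph{generic} if its $i$-th component has order $n_i$ for every $i$.

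\begin{ThmA}\label{Thm-B}
The group $K$ is the centraliser of a subgroup $H\subset G$, which is a product of special linear groups and contains $z$ as a generic central element. The stratum $\Ch_z(\Pi,G)_{(K)}$ is closed. Its connected components are indexed by the finite group $(Z_K/Z_K\cap H)^{2g}$, and each of them is isomorphic to $\Ch_z(\Pi,H)$.
\end{ThmA}

For almost simple $G$, the pair $(H,K)$ is conjugate to the pair $(H_z,G_z)$ of \cite{Shu2}, or to $(H_z',G_z')$ in type $C_{2m+1}$. We will also see that the components are then indexed by $(Z_G/\langle z\rangle)^{2g}$. The groups for $z\neq1$ are listed below, with preimages taken under $\Spin\to\SO$. The list is derived in \S\ref{subsec-table} and is not used in the proofs of the theorems.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$G$ & $z\ne1$ & $H$ & $K$\\
\hline
$\SL_{md}$ & of order $d$ & $\SL_d$ & $\{k\in\GL_m\mid(\det k)^d=1\}$\\
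$\Sp_{2n}$ & $-1$ & $\SL_2$ & $\Or_n$\\
$\Spin_n$, $n\ge7$ & over $1\in\SO$ & $\SL_2$ & preimage of $\Or_{n-3}$\\
$\Spin_{4m}$, $m\ge2$ & over $-1\in\SO$ & $\SL_2$ & preimage of $\Sp_{2m}$\\
$\Spin_{4m+2}$, $m\ge2$ & over $-1\in\SO$ & $\SL_2\times\SL_4$ & preimage of $\Sp_{2m-2}\times\{\pm1\}$\\
$E_6$ & any & $\SL_3$ & $G_2\times Z_G$\\
$E_7$ & any & $\SL_2$ & $F_4\times Z_G$\\
\hline
\end{tabular}
\end{center}

Theorems \ref{Thm-A} and \ref{Thm-B} contain \cite[Theorems 1 and 2]{Shu2} up to two corrections, both of which we show to be necessary in \S\ref{subsec-symp}. First, for $(\Sp_{4m+2},-1)$ the stratum is connected, whereas \cite{Shu2} finds several components. Secondly, for $(\Sp_4,-1)$ we have $K=\Or_2$. A stabiliser with all the properties in \cite[Theorem 1]{Shu2} still exists in this case, but its stratum is never of the form given in Theorem \ref{Thm-B}.

The proof in \cite{Shu2} defines $H$ separately in each type and computes the roots of its centraliser in coordinates. It then finds the component groups from lattice computations and the Weyl group tables of \cite{BFM}, with further arguments in types $B$, $C$ and $D_{2m+1}$. The stratum is identified by proving that Luna strata of character varieties are smooth, checking injectivity type by type, and applying Zariski's main theorem.

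We need none of these steps. Call a node of the Dynkin diagram white if its fundamental weight is trivial on $z$, and black otherwise. Outside types $A$ and $C$ the highest root is a fundamental weight, and a root is always trivial on $z$. This leaves four possibilities for a white node $\alpha$ together with the black components that touch it, and each comes with an evident rank one subgroup $K_\alpha$. These subgroups determine $H$ and $K$. If a reductive stabiliser contains $K$, then the reflections in the $K_\alpha$ move any of its roots into the direction of a white node, and in that direction there is no room for anything larger than $K_\alpha$. This gives maximality. The same reflections show that $N_G(K)=HK$, and Theorem \ref{Thm-B} then follows from Luna's slice theorem.

The two theorems, and the idea of looking for $H$ as a diagonal subgroup of a minimal Levi subgroup, are due to Shu. That Levi subgroup, and the root-theoretic reason why it is of type $A$, go back to Borel--Friedman--Morgan \cite[\S3]{BFM}; see also Fr\u{a}\c{t}il\u{a} \cite{Fr}. Lemma \ref{Lem-nodes} carries this reasoning one node further, and a related classification for extended diagrams appears in \cite[\S1.7]{BFM}. Lemma \ref{Lem-chambers} is a standard argument on relative Weyl groups; compare \cite{Lus} and \cite{How}. Building a dual pair from rank one pieces attached to the nodes outside a Levi subgroup is in the spirit of Rubenthaler's admissible subalgebras \cite{Rub}. Lemma \ref{Lem-Luna} is a form of Luna's description of a stratum by fixed points \cite{Lu}, which is recalled for linear actions in \cite[\S1]{Ar}. We prove all of these lemmas. Besides the structure theory of reductive groups, we quote only the slice theorem and the connectedness and dimension of generic $\SL_n$-character varieties.

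\subsection*{AI disclosure}
This article was written by an AI system. No machine computation is used in the proofs.

\section{Preliminaries}

\subsection{Reductive groups}\label{subsec-red}
Varieties, including fixed point loci and strata, are reduced but may be reducible. Lie algebras are denoted by the corresponding Gothic letters, and Dynkin diagrams are numbered as in \cite{Bou}.

Fix a maximal torus $T\subset G$ and a set $\Delta$ of simple roots, with fundamental weights $\varpi_\alpha$. For $J\subset\Delta$, let $L_J$ be the standard Levi subgroup and put $M_J:=[L_J,L_J]$. The centraliser of any torus of $G$ is conjugate to some $L_J$. Since $G$ is simply connected, so is $M_J$. Thus $M_J$ is the direct product of the groups attached to the connected components of $J$. Its fundamental weights are the restrictions of the $\varpi_\alpha$ with $\alpha\in J$, and
\begin{equation}\label{eq-TJ}
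T\cap M_J=\prod_{\alpha\in J}\alpha^\vee(\Gm)=\{t\in T\mid\varpi_\alpha(t)=1\text{ for all }\alpha\notin J\}.
\end{equation}

Let $R\subset G$ be linearly reductive, i.e.\ suppose that $R^\circ$ is reductive. Then $C_G(R)$ and $N_G(R)$ are linearly reductive too \cite[Lemma 1.1]{LR}. If $S$ is a maximal torus of $R$, then $R=R^\circ N_R(S)$. The root spaces of $R^\circ$ are lines, and the only roots proportional to a root $\chi$ are $\pm\chi$. The group generated by the root subgroups of $\pm\chi$ contains $\chi^\vee(\Gm)$, as well as an element $w$ that inverts this torus and satisfies $w^2=\chi^\vee(-1)$.

\subsection{Generic character varieties of type $A$}

\begin{Lem}\label{Lem-generic}
Let $z$ be a generic central element of $F=\prod_i\SL_{n_i}$. Then $\Rep_z(\Pi,F)$ is nonempty, and each of its points has stabiliser $Z_F$ in $F$. The variety $\Ch_z(\Pi,F)$ is connected, of dimension $(2g-2)\dim F$.
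\end{Lem}
\begin{proof}
We may assume that $F=\SL_n$ and that $z$ is a primitive $n$-th root of unity $\zeta$. The matrix $\diag(1,\zeta,\ldots,\zeta^{n-1})$ and a cyclic shift have commutator $\zeta$. Scaling them into $\SL_n$ gives a point of $\Rep_z(\Pi,F)$. If a point has an invariant subspace of dimension $k$, then taking determinants on that subspace gives $\zeta^k=1$. Hence every point acts irreducibly, and Schur's lemma applies. For the last assertion, see Mereb \cite{Me}.
\end{proof}

\subsection{Fixed points and \'etale slices}
Let $G$ act on an affine variety $X$, and let $x\in X$ have a closed orbit and stabiliser $R$. Then $R$ is linearly reductive. Luna's theorem \cite{Lu} provides an $R$-stable locally closed affine subvariety $V\ni x$ such that $V\ds R\to X\ds G$ is \'etale and the natural map
\begin{equation}\label{eq-slice}
G\times^RV\longrightarrow X\times_{X\ds G}(V\ds R)
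\end{equation}
is an isomorphism. No smoothness of $X$ is required.

\begin{Lem}\label{Lem-Luna}
Let $K\subset G$ be linearly reductive, with normaliser $N$. Suppose that every point of $X^K$ with a closed $G$-orbit has stabiliser exactly $K$. Then every point of $X^K$ has a closed $G$-orbit, and $f:X^K\ds N\to X\ds G$ is a closed embedding with image $(X\ds G)_{(K)}$.
\end{Lem}
\begin{proof}
Take a closed orbit and a point $x$ on it, chosen in $X^K$ if possible. Passing to $K$-fixed points in (\ref{eq-slice}) gives
\begin{equation}\label{eq-fixed}
(G\times^RV)^K\cong X^K\times_{X\ds G}(V\ds R),
\end{equation}
where the right hand side is reduced because it is \'etale over $X^K$. A point $[a,v]$ of $G\times^RV$ is fixed by $K$ if and only if $a^{-1}Ka$ lies in $R$ and fixes $v$. So (\ref{eq-fixed}) is empty if $G.x$ misses $X^K$. Otherwise $R=K$. As $a^{-1}Ka\subset K$ forces $a\in N$, the variety (\ref{eq-fixed}) is then $(N/K)\times V^K$.

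Suppose that $G.x$ lies in the orbit closure of some $y\in X^K$. Then (\ref{eq-fixed}) is nonempty, so $\dim G.x=\dim G/K\ge\dim G.y$. Hence $G.y=G.x$ is closed. This proves the first assertion and identifies the image of $f$.

Quotients by $N$ commute with flat base change. The base change of $f$ to $V\ds R$ is therefore either the empty map or $V^K\to V\ds K$. The latter is a closed embedding, because the surjection $\CC[V]\to\CC[V^K]$ remains surjective on $K$-invariants. The maps $V\ds R\to X\ds G$ form an \'etale cover, so $f$ is a closed embedding.
\end{proof}

\section{Minimal Levi subgroups}

\subsection{Colouring the Dynkin diagram}
From now on $X:=\Rep_z(\Pi,G)$. A node $\alpha\in\Delta$ is \emph{white} if $\varpi_\alpha(z)=1$, and \emph{black} otherwise. Let $I$ be the set of black nodes, and put
$$
L:=L_I,\qquad M:=M_I,\qquad S:=Z_L^\circ .
$$
Thus $L=C_G(S)=SM$. By (\ref{eq-TJ}), we have $z\in M_J$ if and only if $I\subset J$.

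\begin{Lem}\label{Lem-rank}
Every torus of $G$ that fixes a point of $X$ is conjugate to a subtorus of $S$.
\end{Lem}
\begin{proof}
We argue as in \cite{Shu2}. After conjugation, the torus has centraliser $L_J$ for some $J$. The fixed point has entries in $L_J$, so $z\in M_J$ and $I\subset J$. The torus therefore lies in $Z_{L_J}^\circ\subset S$.
\end{proof}

\subsection{Subdiagrams with at most one white node}

\begin{Lem}\label{Lem-nodes}
Let $J$ be a connected component of a subset $J'\subset\Delta$ containing $I$, and let $z_J\in M_J$ be the corresponding component of $z\in M_{J'}$.
\begin{itemize}
\item[(i)] If $J$ has no white node, then $M_J$ is a special linear group and $z_J$ is generic.
\item[(ii)] If $J$ has exactly one white node $\alpha$, then one of the following holds:
\begin{itemize}
\item[$(\theta)$] the highest root $\theta$ of $M_J$ is orthogonal to all black nodes;
\item[$(A)$] $M_J=\SL_{2n}$ with $n\ge2$, and $\alpha$ is the middle node;
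\item[$(C_r)$] $M_J=\Sp_{2r}$ with $r=2$ or $3$, and $\alpha$ is the second node.
\end{itemize}
\end{itemize}
\end{Lem}
\begin{proof}
The element $z_J$ is central in $M_J$, and $\varpi_\beta(z_J)=\varpi_\beta(z)$ for $\beta\in J$.

Suppose that $M_J$ is neither special linear nor symplectic. Then $\theta$ is a fundamental weight of $M_J$ \cite[Planches]{Bou}. Since $\theta(z_J)=1$, the corresponding node is white. This is impossible in (i), and gives $(\theta)$ in (ii).

Otherwise $z_J$ is a scalar matrix $\zeta$, and the $k$-th node is white if and only if $\zeta^k=1$. For $\Sp_{2r}$ with $r\ge2$, all even nodes are white. This is impossible in (i), and gives $(C_r)$ in (ii). For $\SL_r$, there are $r/n-1$ white nodes, where $n$ is the order of $\zeta$. So $r=n$ in (i). In (ii) we get $r=2n$, which is $(\theta)$ if $n=1$ and $(A)$ if $n\ge2$.
\end{proof}

\begin{Cor}\label{Cor-ZL}
The group $M$ is a product of special linear groups in which $z$ is generic. Every $\rho\in\Rep_z(\Pi,L)$ satisfies $\Stab_G(\rho)\cap L=Z_L$.
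\end{Cor}
\begin{proof}
The first assertion is Lemma \ref{Lem-nodes} (i) for $J'=I$. Multiplying the entries of $\rho$ by elements of $S$ changes neither their commutators nor their centraliser in $L$. We may thus assume that $\rho\in\Rep_z(\Pi,M)$. By Lemma \ref{Lem-generic}, its stabiliser in $L=SM$ is $SZ_M=Z_L$.
\end{proof}

\section{Stabilisers}

We construct $H$ and $K$ in \S\ref{subsec-rank-one} and prove parts (i)--(iv) of Theorem \ref{Thm-A} in \S\ref{subsec-max}. The normaliser of $K$ is determined in \S\ref{subsec-norm}.

\subsection{The rank one subgroups}\label{subsec-rank-one}
Let $\alpha$ be a white node, let $J_\alpha$ be the connected component of $I\cup\{\alpha\}$ containing it, and put $M_\alpha:=M_{J_\alpha}$. We say that $\alpha$ is of \emph{kind} $(\theta)$, $(A)$, $(C_2)$ or $(C_3)$ according to the case of Lemma \ref{Lem-nodes} (ii) that holds for $J_\alpha$. The torus $S_\alpha:=(S\cap M_\alpha)^\circ$ is the connected centre of the maximal Levi subgroup $L\cap M_\alpha$ of $M_\alpha$, so it has dimension one. We have
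\begin{equation}\label{eq-s}
\fs=\fs_\alpha\oplus(\fs\cap\ker\alpha),
\end{equation}
and $M_\alpha$ centralises the second summand. Define $K_\alpha\subset M_\alpha$ as follows.

\emph{Kind $(\theta)$.} Let $K_\alpha$ be generated by the root subgroups of $\pm\theta$. Here $S_\alpha=\theta^\vee(\Gm)$.

\emph{Kind $(A)$.} The torus $S_\alpha$ acts on $\CC^{2n}$ with weights $1,-1$, each of multiplicity $n$. Identify the two weight spaces, so that $\CC^{2n}=\CC^n\otimes\CC^2$, and let $K_\alpha:=1\otimes\SL_2$.

\emph{Kind $(C_r)$.} The torus $S_\alpha$ acts on $\CC^{2r}$ with weights $1,-1$ or $1,0,-1$, each of multiplicity two. We may therefore write $\CC^{2r}=\CC^2\otimes\CC^r$, the product of a symplectic plane and a quadratic space, in such a way that $S_\alpha=1\otimes\SO_2$. Let $K_\alpha:=1\otimes\Or_r$.

In every case $S_\alpha$ is a maximal torus of $K_\alpha$, and we fix an element $w_\alpha\in K_\alpha$ that inverts it. Except in kind $(C_2)$, the group $K_\alpha^\circ$ is semi-simple. By (\ref{eq-s}), the torus $S$ then acts on its two root spaces by nonzero weights proportional to $\alpha|_S$.

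We call the nodes of kinds $(A)$ and $(C_3)$ \emph{links}.

\begin{Lem}\label{Lem-links}
If the white node $\alpha$ is not a link, then $K_\alpha$ commutes with $M$. If $\alpha$ is a link, then $M_\alpha$ contains exactly two simple factors of $M$, and they can be identified with the same $\SL_n$ so that the following holds for every $a\in M$ with components $x,y$ in these factors:
\begin{itemize}
\item[(i)] $a$ commutes with $K_\alpha$ if and only if $x=y$;
\item[(ii)] if $a$ preserves the root spaces of $K_\alpha^\circ$, then $xy^{-1}$ is a scalar.
\end{itemize}
\end{Lem}
\begin{proof}
The simple factors of $M$ not contained in $M_\alpha$ commute with $M_\alpha$, so we may ignore them. In kind $(\theta)$, let $\beta\in J_\alpha$ be black. Since $\theta+\beta$ is not a root and $\theta\perp\beta$, neither is $\theta-\beta$. Hence $K_\alpha$ commutes with $M$. In kind $(C_2)$, we have $M\cap M_\alpha=\SL_2\otimes1$, which commutes with $K_\alpha$.

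For a link, write matrices in blocks according to the weights of $S_\alpha$. Then $M\cap M_\alpha$ consists of the matrices $\diag(x,y)$ with $x,y\in\SL_n$ in kind $(A)$, and $\diag(x,y,x)$ with $x,y\in\SL_2$ in kind $(C_3)$. For $x=y$ such a matrix is $x\otimes1$, which commutes with $K_\alpha$. The $(1,2)$-block of a positive root vector of $K_\alpha^\circ$ is a nonzero scalar, and conjugation by $a$ multiplies this block by $xy^{-1}$. Both claims follow.
\end{proof}

\begin{Defn}
Let $H$ be the group of elements of $M$ that commute with every $K_\alpha$, and let $K:=C_G(H)$.
\end{Defn}

Consider the graph whose vertices are the simple factors of $M$ and whose edges are the links. It is a forest, because the Dynkin diagram is one. By Lemma \ref{Lem-links}, the subgroup $H\subset M$ is cut out by one equation $x=y$ for each edge. Projection to one chosen vertex in each tree is therefore an isomorphism from $H$ onto a product of special linear groups. Since $z\in M$ is central in $G$, it lies in $H$, and it is generic there by Corollary \ref{Cor-ZL}. The group $K$ is linearly reductive, and it contains $Z_L$ and every $K_\alpha$.

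\subsection{Maximality and semi-simplicity}\label{subsec-max}
By (\ref{eq-s}), the element $w_\alpha$ normalises $S$ and acts on $\fs$ as a reflection in $\fs\cap\ker\alpha$. Let $\tW\subset K$ be the group generated by the $w_\alpha$.

\begin{Lem}\label{Lem-chambers}
We have $N_G(S)=\tW L$. Every nonzero weight of $S$ on $\mathfrak{g}$ is $\tW$-conjugate to a multiple of $\alpha|_S$ for some white node $\alpha$, and the weight space of such a multiple lies in $\mathfrak{m}_\alpha$.
\end{Lem}
\begin{proof}
The kernels of the nonzero weights cut the real span of the cocharacters of $S$ into chambers, and $N_G(S)$ permutes these chambers. The white nodes restrict to a basis of $\fs^*$ in which the coordinates of each weight all have the same sign. Hence the cone $D$ on which all white nodes are positive is a chamber. Its neighbour across the wall $\ker\alpha$ is $w_\alpha D$. For $u\in\tW$, the neighbours of $uD$ are thus the $uw_\alpha D$, and so $\tW$ is transitive on chambers.

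The kernel of a nonzero weight is a wall of some chamber, so it is $\tW$-conjugate to some $\ker\alpha$. A root of $G$ restricting to a nonzero multiple of $\alpha|_S$ has connected support, which contains $\alpha$ and lies in $I\cup\{\alpha\}$. It is therefore a root of $M_\alpha$.

Finally, an element of $N_G(S)$ that preserves $D$ acts on it with finite order, so it fixes a cocharacter in $D$. The centraliser of such a cocharacter is $L$. Hence $N_G(S)=\tW L$.
\end{proof}

\begin{Prop}\label{Prop-max}
Suppose that $\rho\in X$ has a closed orbit and that $R:=\Stab_G(\rho)$ contains $K$. Then $R$ is generated by $Z_L$ and the $K_\alpha$. In particular, $R=K$.
\end{Prop}
\begin{proof}
The group $R$ is linearly reductive. Since $S\subset R$, the entries of $\rho$ lie in $L$, and $C_R(S)=R\cap L=Z_L$ by Corollary \ref{Cor-ZL}. So $S$ is a maximal torus of $R$. As $\tW\subset R$, Lemma \ref{Lem-chambers} gives $N_R(S)=\tW Z_L$. It remains to show that the root subgroup of any root $\chi$ of $R^\circ$ is $\tW$-conjugate to a subgroup of some $K_\alpha$. By the same lemma, we may assume that $\chi$ is a multiple of $\alpha|_S$ for a white node $\alpha$.

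If $\alpha$ is not of kind $(C_2)$, then $K_\alpha$ already contains two root subgroups of $R^\circ$ whose roots are proportional to $\chi$. These must be the root subgroups of $\pm\chi$.

Suppose that $\alpha$ is of kind $(C_2)$. The root subgroups of $\pm\chi$ lie in $M_\alpha=\Sp_4$, so $\chi^\vee$ takes values in $S_\alpha$. The nonzero weights of $S_\alpha\cong\Gm$ on $\mathfrak{sp}_4$ are $\pm2$, so $\chi^\vee$ is an isomorphism onto $S_\alpha$. By \S\ref{subsec-red}, there is an element $w\in R\cap M_\alpha$ that inverts $S_\alpha$ and satisfies $w^2=\chi^\vee(-1)\neq1$. Now $w_\alpha^{-1}w\in R$ centralises $S$ by (\ref{eq-s}), so it lies in $Z_L$. It therefore lies in the centre of $L\cap M_\alpha\cong\GL_2$, which is $S_\alpha=\SO_2$. Thus $w\in\Or_2\setminus\SO_2$, and $w^2=1$. This contradiction shows that the case does not occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-A} {\rm(i)--(iv)}]
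Part (ii) follows from Proposition \ref{Prop-max} and Lemma \ref{Lem-Luna}. It implies (i), because $K$ fixes every point of the nonempty variety $\Rep_z(\Pi,H)$. Since $S\subset K$, Lemma \ref{Lem-rank} gives (iii) and shows that $S$ is a maximal torus of $K$.

For (iv), let $\mathfrak{c}\subset\fs$ be the centre of $\mathfrak{k}$. We show that every simple root vanishes on $\mathfrak{c}$. The black nodes vanish on all of $\fs$. A white node that is not of kind $(C_2)$ is proportional on $\fs$ to a root of $K^\circ$, so it vanishes on $\mathfrak{c}$.

Let $\alpha$ be of kind $(C_2)$, with $J_\alpha=\{\gamma,\alpha\}$. The line $\fs_\alpha$ is spanned by $h=\gamma^\vee+2\alpha^\vee$, and $\alpha(h)=2$. If $(\Sp_4,-1)$ is not a direct factor of $(G,z)$, then some node $\beta\notin J_\alpha$ is adjacent to $J_\alpha$, and $\beta(h)<0$. A connected Dynkin diagram has at most one double bond, so $\beta$ is not of kind $(C_2)$ and vanishes on $\mathfrak{c}$. Since $K$ preserves $\mathfrak{c}$, we have $\alpha(x)h=x-w_\alpha x\in\mathfrak{c}$ for all $x\in\mathfrak{c}$. Applying $\beta$ gives $\alpha(x)=0$.
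\end{proof}

The last sentence of Theorem \ref{Thm-A} is proved in \S\ref{subsec-symp}.

\subsection{The normaliser}\label{subsec-norm}

\begin{Prop}\label{Prop-norm}
We have $N_G(K)=HK$ and $C_G(K)=HZ_K$, and the group $Z_K$ is finite.
\end{Prop}
\begin{proof}
Let $a\in N_G(K)$. Since the maximal tori of $K$ are conjugate, we may multiply $a$ by an element of $K$ and assume that it normalises $S$. As $N_G(S)=\tW SM$ and $\tW S\subset K$, we may even assume that $a\in M$. Then $a$ commutes with $S$, so it preserves every root space of $K^\circ$. By Lemma \ref{Lem-links} (ii), it satisfies the equations defining $H$ up to scalars. Hence $a\in HZ_M\subset HK$. Since $H$ commutes with $K$, both equalities follow. The torus $Z_K^\circ\subset S$ is fixed by all the reflections $w_\alpha$, so it is trivial.
\end{proof}

\section{The most singular loci}

We prove Theorem \ref{Thm-B} in \S\ref{subsec-geom}. The remaining two subsections make $H$ and $K$ explicit and compare our statements with those of \cite{Shu2}.

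\subsection{The geometry of the stratum}\label{subsec-geom}

\begin{proof}[Proof of Theorem \ref{Thm-B}]
The assertions about $H$ were proved in \S\ref{subsec-rank-one}. By Proposition \ref{Prop-max} and Lemma \ref{Lem-Luna}, the stratum is closed and is isomorphic to $X^K\ds N_G(K)$. By Proposition \ref{Prop-norm}, this quotient is $\Rep_z(\Pi,HZ_K)\ds H$.

The group $HZ_K$ is a disjoint union of cosets of $H$, indexed by the finite group $\bar Z:=Z_K/Z_K\cap H$. Choose representatives in $Z_K$. They are central in $HZ_K$, so they cancel in commutators. Therefore
$$
\Rep_z(\Pi,HZ_K)=\bigsqcup_{c\in\bar Z^{2g}}c\cdot\Rep_z(\Pi,H),
$$
and multiplication by $c$ is $H$-equivariant. The quotient of each piece is a copy of $\Ch_z(\Pi,H)$, which is connected by Lemma \ref{Lem-generic}.
\end{proof}

\subsection{Tables for $H$ and $K$}\label{subsec-table}
Let $G$ be almost simple. If $z=1$, then $H=1$ and $K=G$. For $z\ne1$, the black nodes are read off from the fundamental weights \cite[Planches]{Bou}. The rows below are those of the table in the introduction.
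\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$G$ & black nodes & natural module restricted to $H$\\
\hline
$\SL_{md}$ & those not divisible by $d$ & $\CC^d\otimes\CC^m$\\
$\Sp_{2n}$ & the odd nodes & $\CC^2\otimes\CC^n$\\
$\Spin_n$ & the spin nodes & $\mathfrak{sl}_2\oplus\CC^{n-3}$\\
$\Spin_{4m}$ & $1,3,\ldots,2m-3$ and one spin node & $\CC^2\otimes\CC^{2m}$\\
$\Spin_{4m+2}$ & $1,3,\ldots,2m-1$ and both spin nodes & $(\CC^2\otimes\CC^{2m-2})\oplus\Lambda^2\CC^4$\\
$E_6$ & $1,3,5,6$ & \\
$E_7$ & $2,5,7$ & \\
\hline
\end{tabular}
\end{center}
In each row, any two isomorphic simple factors of $M$ are joined by a chain of links. So $H$ is embedded diagonally in each family of isomorphic factors. Up to $M$-conjugacy there is only one such subgroup containing $z$, because an automorphism of $\SL_n$ that fixes its centre pointwise is inner. This identifies $H$ with the group $H_z$ of \cite[\S4.1]{Shu2}, or with $H'_z$ in type $C_{2m+1}$.

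For the classical groups, Schur's lemma and the last column give $K$. Here we use that the centraliser of a connected subgroup of $\Spin$ is the preimage of the centraliser of its image in $\SO$.

For $E_6$ and $E_7$, all $K_\alpha$ are connected and $Z_L=SZ_G$, so $K=K^\circ Z_G$ by Proposition \ref{Prop-max}. Every $M_\alpha$ is some $\SL_{2n}$. Hence the white nodes restrict to simple roots of $K^\circ$, with coroots $h_\alpha=\diag(1_n,-1_n)$. In $E_6$ there are two of them and $\alpha_2(h_{\alpha_4})=-3$, which gives $G_2$. In $E_7$ they form the chain $\alpha_1,\alpha_3,\alpha_4,\alpha_6$ and $\alpha_3(h_{\alpha_4})=-2$, which gives $F_4$. These groups have trivial centre, so $K=K^\circ\times Z_G$.

\begin{Cor}\label{Cor-components}
If $G$ is almost simple, then $Z_K/Z_K\cap H\cong Z_G/\langle z\rangle$.
\end{Cor}
\begin{proof}
We may assume that $z\ne1$. Note that $Z_K\cap H=Z_H$. In the row $\Spin_{4m+2}$, we have $|Z_K|\le8=|Z_H|$ and $Z_G=\langle z\rangle$, so both sides are trivial.

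In the other rows, $H$ is a single special linear group, so $Z_H=\langle z\rangle$. Moreover, every node $\alpha$ of kind $(\theta)$ has $M_\alpha=K_\alpha=\SL_2$. Let $c\in Z_K\subset K\cap L=Z_L$, and let $\alpha$ be white. Then $c$ acts on $M_\alpha$ as conjugation by any $s\in S_\alpha$ with $\alpha(s)=\alpha(c)$. Such an $s$ is central in $K_\alpha$, so $s=\pm1$ and $\alpha(c)=1$. Thus $Z_K=Z_G$.
\end{proof}

\subsection{The symplectic groups}\label{subsec-symp}
Let $G=\Sp(\CC^2\otimes\CC^n)$ and $z=-1$, so that $H=\SL_2\otimes1$ and $K=1\otimes\Or_n$.

\begin{Rem}
Schur's lemma gives $C_G(K)=H$. The stratum of $K$ is thus the image of $\Ch_z(\Pi,\SL_2)$ and is connected, in agreement with Corollary \ref{Cor-components}. For $n=2m+1$, \cite[Theorem 2]{Shu2} asserts that there are further components. They are constructed by translating by an element $z'$, defined at the end of \cite[\S4.4]{Shu2} as the product of two involutions. These are $1\otimes(-1_{2m}\oplus1)$ and $(-1\otimes1_{2m})\oplus(1\otimes1)$. They are the same matrix, so $z'=1$.
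\end{Rem}

\begin{Prop}\label{Prop-Sp4}
Let $(G,z)=(\Sp_4,-1)$.
\begin{itemize}
\item[(i)] The semi-simple group $H=\SL_2\otimes1$ also has properties {\rm(i)--(iii)} of Theorem \ref{Thm-A}.
\item[(ii)] If $K'$ is a stabiliser of maximal rank with semi-simple identity component, then $\Ch_z(\Pi,G)_{(K')}$ contains no copy of $\Ch_z(\Pi,F)$, for any product $F\subset G$ of special linear groups in which $z$ is generic.
\end{itemize}
\end{Prop}
\begin{proof}
(i) We have $X^H=\Rep_z(\Pi,\Or_2)$. This variety is nonempty, since $\diag(1,-1)$ and the coordinate swap have commutator $-1$. Each of its points acts irreducibly on $\CC^2$, because commutators act trivially on an invariant line. Its stabiliser is therefore $(\GL_2\otimes1)\cap\Sp_4=H$, and its orbit is closed by Lemma \ref{Lem-Luna}. The rank of $H$ is $1=\dim S$, which is maximal by Lemma \ref{Lem-rank}.

(ii) By Lemma \ref{Lem-rank}, we may assume that $S$ is a maximal torus of $K'$. Its weights on $\CC^4$ are $1,1,-1,-1$, so $\CC^4$ is the sum of two copies of the standard module of $K'^{\circ}\cong\SL_2$. Hence $C_G(K'^{\circ})\cong\Or_2$, and the stratum has dimension at most $\dim X^{K'}\le2g$. On the other hand, $\dim\Ch_z(\Pi,F)\ge6g-6>2g$ by Lemma \ref{Lem-generic}.
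\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Thm-A}]
Write $(G,z)=(G_1,z_1)\times(\Sp_4,-1)^k$ with $k$ maximal. The representation variety, its orbits and their stabilisers decompose accordingly. Let $K_1$ be the group $K$ for $(G_1,z_1)$. By Proposition \ref{Prop-Sp4} (i), the group $K_1\times(\SL_2\otimes1)^k$ satisfies (i)--(iii), and its identity component is semi-simple.
\end{proof}

\end{document}
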